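\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\slN}{\mathfrak{sl}_N}

\title[Independent concordance invariants]{Independent concordance invariants from higher-rank link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Khovanov--Rozansky homology, Rasmussen invariant, knot concordance}
\subjclass[2020]{Primary 57K18; Secondary 57K10.}

\begin{document}

\begin{abstract}
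We determine the possible values of the concordance homomorphisms $s_N$, $N\geq2$, that come from $\slN$ link homology. A sequence of even integers equals $(s_N(K))_{N\geq2}$ for some knot $K$ exactly when it is eventually an arithmetic progression. The knot can then be taken topologically slice, with any prescribed value of the Heegaard Floer invariant $\tau$. In particular, $\tau,s_2,s_3,\dots$ are linearly independent. The proof computes every $s_N$ for a family of $n$-strand braid closures and finds a change of slope at $N=n-1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Floer theory produces link invariants in a range of dimensions. Surfaces give Heegaard Floer homology and knot Floer homology. Four-dimensional Milnor fibers give symplectic Khovanov homology \cite{SS}, which agrees with Khovanov homology in characteristic zero \cite{AS}. There are two ways to go higher. Yuan \cite{Yuan} raises the dimension of the Milnor fiber, using the higher-dimensional Heegaard Floer homology of \cite{CHT}, and conjectures that the result is again Khovanov homology. Manolescu \cite{Man} passes to larger quiver varieties and obtains a Floer-theoretic counterpart of the $\slN$ homology of Khovanov and Rozansky \cite{KR}. In both directions one wants to know whether going higher reveals anything new about knots.

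This paper answers the question for the rank $N$ and for the basic four-dimensional invariant of each theory. Knot Floer homology gives the concordance homomorphism $\tau$ \cite{OS}, and Khovanov homology gives Rasmussen's invariant $s_2$ \cite{Ras10}. Building on work of Gornik \cite{Gor}, Lobb \cite{Lob09,Lob12} and Wu \cite{Wu09} extracted a homomorphism $s_N$ from $\slN$ homology for every $N$. We show that each of these invariants detects topologically slice knots on which all the others vanish, and we determine their joint range exactly.

After normalization, all of these invariants agree on quasipositive knots and on alternating knots, so they are hard to separate. Hedden and Ording \cite{HO} distinguished $\tau$ from $s_2$. The closest earlier result is due to Lewark \cite{Lew}, who used pretzel knots to show that $\tau$, $s_2$ and $s_N$ are linearly independent for each fixed $N\geq3$. Lewark and Lobb \cite{LL} then studied the dependence on the deformation used to define $s_N$. To our knowledge, the independence of the whole family had remained open.

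Our examples are torus knots on $n$ strands in which two strands receive many negative twists. If $N<n$, the positive twisting absorbs any number of these, and the slice-Bennequin bound for $s_N$ stays sharp. The reason is that $\bigwedge^n\C^N=0$. If $N\geq n$, the bound fails by an amount that we compute on the quadric cone $x_1^2+\dots+x_n^2=0$. Absorption for $N=2$ and $n=3$ is already visible in examples of Baldwin and Plamenevskaya \cite{BP}. The morphisms into twist complexes that we use come from Hogancamp \cite{Hog} and Elias and Hogancamp \cite{EH}. The nilpotence relation behind absorption was suggested by the description of stable torus knot homology in \cite{GOR,BGHW}, though we prove it directly.

We work with the algebraic definition of $\slN$ homology throughout. We do not compare it with Manolescu's Floer groups, and we do not prove Yuan's conjecture.

In Section \ref{sec-def}, we recall $\slN$ homology in terms of Soergel bimodules, express $s_N$ as a divisibility, and state the results.

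In Section \ref{sec-absorb}, we prove absorption, which bounds $s_N$ of our examples from above.

In Section \ref{sec-model}, we obtain the matching lower bound from a model calculation on the quadric.

In Section \ref{sec-large}, we show that $s_N(K)$ is eventually an affine function of $N$ for every knot $K$.

In Section \ref{sec-real}, we assemble the proof of the main theorem.

In Section \ref{sec-ex}, we list explicit knots and give a consequence for transverse invariants.

\section{Definitions and main results}\label{sec-def}

\subsection{Soergel bimodules and $\slN$ homology}

Fix $n\geq2$ and let $R=\C[x_1,\dots,x_n]$ with $\deg x_i=2$. On an $R$-bimodule we write $x_i$ for the left action and $x_i'$ for the right action. Juxtaposition denotes the tensor product over $R$. Let $R^i\subset R$ be the polynomials symmetric in $x_i$ and $x_{i+1}$, and put $B_i=R\otimes_{R^i}R$. There are bimodule maps
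\[
m\colon B_i\to R,\quad f\otimes g\mapsto fg,\qquad\qquad
\zeta\colon R\to B_i,\quad 1\mapsto x_i\otimes1-1\otimes x_{i+1},
\]
and $m\zeta=x_i-x_{i+1}$.

A \emph{Bott--Samelson bimodule} is a shift of a product $B_{i_1}\cdots B_{i_p}$. We call it \emph{nontrivial} if $p\geq1$. Soergel bimodules are the summands of finite sums of Bott--Samelson bimodules. A symmetric polynomial acts on them in the same way from the left and from the right. Let $\cK$ be their bounded homotopy category. Differentials lower the homological degree $t$, and $\Hom^t(R,M)$ denotes the homology of $\Hom(R,M)$ in degree $t$, in all internal degrees.

The Rouquier complexes are
\[
F(\sigma_i)=[B_i\xrightarrow{m}R],\qquad F(\sigma_i^{-1})=[R\xrightarrow{\zeta}B_i].
\]
In both, $R$ is unshifted and lies in $t=0$, and $B_i$ is shifted so that the differential has internal degree $0$. Their products define $F(\beta)$ for a braid word $\beta$. This is an invertible object of $\cK$, and up to isomorphism it depends only on the braid \cite{Rou}. The term obtained by choosing $R$ at every letter is the \emph{identity term}. We write $e(\beta)$ for the exponent sum.

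Let $N\geq2$ and let $b$ be a variable of degree $2N$. Put
\[
U(x)=\frac{x^{N+1}}{N+1}-bx,\qquad \pi_i=\frac{U(x_i)-U(x_i')}{x_i-x_i'}.
\]
For a Soergel bimodule $B$, let $H_N(B)$ be the homology of
\begin{equation}\label{eq-koszul}
B[b]\otimes\textstyle\bigwedge[\theta_1,\dots,\theta_n],\qquad d=\displaystyle\sum_i(x_i-x_i')\,\theta_i+\sum_i\pi_i\,\partial_{\theta_i},
\end{equation}
where $\deg\theta_i=N-1$. We apply $H_N$ termwise to a complex $M\in\cK$ and denote the homology of the result by $\cH_N(M)$. Thus $\cH_N$ is a homological functor on $\cK$.

The group $\cH_N(\beta)=\cH_N(F(\beta))$ is the equivariant $\slN$ homology of the closure $\widehat\beta$ for the potential $U$ \cite{KR,Kra}. One obtains \eqref{eq-koszul} from the original definition by replacing the Koszul factorization of an open braid resolution with the bimodule it resolves; see \cite[Sections 3--4]{Ras15}. The quantum grading is our internal degree plus $(N-1)(e(\beta)-n)$.

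We use the following standard computations \cite{KR,Kra,Wu12}.
\begin{enumerate}
\item $H_N(B)$ is free over $\C[b]$, and $b$ acts on it as $x_i^N$ for every $i$.
\item $H_N(R)=\C[b,x_1,\dots,x_n]/(x_1^N-b,\dots,x_n^N-b)$, and $H_N(B_i)$ is generated over $R$ by $\zeta(1)$.
\item Let $B_{w_0}=R\otimes_{R^{S_n}}R$. Then $H_N(B_{w_0})$ is a shift of the quotient of $R[b]$ by the derivatives of $\sum_iU(x_i)$ with respect to the $n$ elementary symmetric polynomials.
\end{enumerate}
For $j\geq2$, the $j$-th derivative in (3) is $\pm h_{N+1-j}$, where $h_p$ is the complete symmetric polynomial of degree $p$. Define
\[
\phi_n(N)=\max(0,N-n+1).
\]
Taking $j=\min(n,N+1)$, we see that
\begin{equation}\label{eq-kill}
h_{\phi_n(N)}\cdot H_N(B_{w_0})=0.
\end{equation}
For $N<n$ this says that $H_N(B_{w_0})=0$.

\subsection{The invariant $s_N$}

Let $r$ be a variable of degree $2$. Projecting to the identity term and setting $x_i=r$ and $b=r^N$ defines a degree-preserving map
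\[
\epsilon\colon\cH_N(\beta)\to\C[r].
\]
It vanishes on boundaries by (2), because $m\zeta=x_i-x_{i+1}$.

Suppose that $\widehat\beta$ is a knot $K$. Setting $b=1$ gives Gornik's filtered complex. By \cite{Gor}, its homology has dimension $N$ and lies in $t=0$. Moreover, the functionals obtained from $\epsilon$ by setting $r$ equal to the $N$-th roots of unity form a basis of the dual space. By \cite{Lob09,Lob12,Wu09}, the filtration degrees of this homology are
\[
s_N(K)-(N-1),\quad s_N(K)-(N-3),\quad\dots,\quad s_N(K)+(N-1)
\]
for an even integer $s_N(K)$. The function $s_N$ is a homomorphism on the smooth concordance group, and $|s_N|\leq2(N-1)g_4$. Our sign convention makes $s_N=2(N-1)g_4$ on positive torus knots.

\begin{lemma}\label{lem-c}
Let $c_N(\beta)$ be the least $j$ such that $r^j$ lies in the image of $\epsilon$. Then
\[
s_N(\widehat\beta)=(N-1)\bigl(e(\beta)-n+1\bigr)+2c_N(\beta).
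\]
\end{lemma}

\begin{proof}
For a homogeneous class $f$, the polynomial $\epsilon(f)$ is a scalar multiple of $r^{\deg f/2}$. By Gornik's theorem, $f$ remains nonzero at $b=1$ exactly when $\epsilon(f)\neq0$. Gornik's complex splits according to the degree modulo $2N$, and every cycle in one summand comes from a homogeneous cycle whose degree is its filtration degree. So the lowest filtration degree of a nonzero class is $(N-1)(e(\beta)-n)+2c_N(\beta)$.
\end{proof}

\subsection{Main results}

Call a sequence $(a_N)_{N\geq2}$ \emph{eventually arithmetic} if $a_{N+1}-a_N$ is constant for large $N$.

\begin{theorem}\label{thm-main}
For every knot $K$, the sequence $(s_N(K))_{N\geq2}$ is eventually arithmetic. Conversely, let $(a_N)_{N\geq2}$ be an eventually arithmetic sequence of integers, and let $a\in\Z$. Then there is a topologically slice knot $K$ with $\tau(K)=a$ and $s_N(K)=2a_N$ for all $N\geq2$.
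\end{theorem}

\begin{corollary}
For each $N\geq2$ there is a topologically slice knot with $s_N=2$, $\tau=0$, and $s_M=0$ for all $M\neq N$. In particular, $\tau,s_2,s_3,\dots$ are linearly independent on the subgroup of topologically slice knots.
\end{corollary}

The group of eventually arithmetic sequences is free abelian on $\phi_2,\phi_3,\dots$. So the $s_N$ also split off a $\Z^\infty$ summand of this subgroup. The first such summand was found with knot Floer homology in \cite{OSS}.

Theorem \ref{thm-main} rests on one computation. Let $\Delta$ be the positive half twist on $n$ strands and let $\ell=\binom n2$ be its length. For $A,k\geq1$ put
\[
\beta_{n,A,k}=\sigma_1^{-2k}\,\sigma_1\sigma_2\cdots\sigma_{n-1}\,\Delta^{2A}.
\]
Its closure is the torus knot $T(n,An+1)$ with $k$ negative full twists added on two adjacent strands.

\begin{theorem}\label{thm-twisted}
If $A>\ell$ and $2k>2A\ell+n-1$, then for all $N\geq2$,
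\[
s_N(\widehat\beta_{n,A,k})=2(N-1)(A\ell-k)+2\max(0,N-n+1).
\]
\end{theorem}

By Lemma \ref{lem-c}, this amounts to $c_N(\beta_{n,A,k})=\phi_n(N)$. The two inequalities are Propositions \ref{prop-upper} and \ref{prop-lower}.

\section{Absorption of negative twists}\label{sec-absorb}

This section is devoted to the following bound.

\begin{proposition}\label{prop-upper}
If $A>\ell$, then $c_N(\beta_{n,A,k})\leq\phi_n(N)$ for all $k\geq1$ and $N\geq2$.
\end{proposition}

\subsection{Two morphisms into twist complexes}

The decomposition of $B_iB_i$ into two shifts of $B_i$ gives the following well-known equivalences, in which internal shifts are suppressed and $[1]$ raises $t$ by one:
\begin{gather}
F(\sigma_i)B_i\simeq B_i[1]\simeq B_iF(\sigma_i),\label{eq-shift}\\
F(\sigma_i^2)\simeq[B_i\xrightarrow{x_i-x_i'}B_i\xrightarrow{m}R].\label{eq-square}
\end{gather}

For a positive word $\gamma$, the identity term is the whole of $F(\gamma)$ in degree $t=0$. Let
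\[
\psi_\gamma\colon R\to F(\gamma)
\]
be its inclusion. It spans the morphisms of homological and internal degree $0$. Hence an equivalence between the complexes of two positive words for the same braid preserves $\psi$ up to a nonzero scalar.

The map $\zeta$ into the leftmost term of \eqref{eq-square} defines a second morphism
\[
v_i\in\Hom^2(R,F(\sigma_i^2)).
\]
Since $\Hom(R,B_i)=R\cdot\zeta$, the morphism $v_i$ spans this group in its internal degree.

\begin{lemma}\label{lem-v}
Let $M\in\cK$ be a complex whose terms are sums of Bott--Samelson bimodules beginning with $B_i$. Then $v_i\otimes\id_M\colon M\to F(\sigma_i^2)M$ is an isomorphism, up to shift.
\end{lemma}

\begin{proof}
By tensoring on the right and taking cones, we may assume $M=B_i$. Following $v_i\otimes\id$ by the projection to the leftmost term gives
\[
\zeta\otimes\id\colon B_i\to B_iB_i=R\otimes_{R^i}R\otimes_{R^i}R.
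\]
The divided difference operator on the middle factor is a left inverse of this map. So $v_i\otimes\id$ is split injective. By \eqref{eq-shift}, its target is a shift of the indecomposable bimodule $B_i$, so it is an isomorphism.
\end{proof}

\subsection{Comparing morphisms after many full twists}

Let $\mathcal I\subset\cK$ be the thick subcategory generated by the nontrivial Bott--Samelson bimodules. It is a two-sided tensor ideal, so the Verdier quotient $\cQ=\cK/\mathcal I$ is monoidal. Every $\psi_\gamma$ is invertible in $\cQ$. For a positive word $\gamma$ and $\alpha\in\Hom^t(R,F(\gamma))$, put
\[
\overline\alpha=\psi_\gamma^{-1}\circ\alpha\in\operatorname{End}^t_\cQ(R).
\]
Inserting $v_i$ at any place in the word $\gamma$ multiplies $\overline\alpha$ by $\overline v_i$.

\begin{lemma}\label{lem-equal}
In $\operatorname{End}_\cQ(R)$ we have $x_1=\dots=x_n$, and each $\overline v_i$ is a nonzero scalar multiple of $\overline v_1$.
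\end{lemma}

\begin{proof}
The endomorphism $x_i-x_{i+1}=m\zeta$ factors through $B_i$, which gives the first claim.

For the second, let $g=\sigma_i\sigma_{i+1}$, so that $g\sigma_i^2=\sigma_{i+1}^2g$. Then $\id\otimes v_i$ and $v_{i+1}\otimes\id$ are nonzero morphisms $F(g)\to F(\sigma_{i+1}^2g)$ of the same bidegree. Since $F(g)$ is invertible, the space of such morphisms is one-dimensional, so they are proportional. Now precompose with $\psi_g$.
\end{proof}

\begin{lemma}\label{lem-inj}
Let $\gamma$ be a positive word and let $t<2A$. Then $\alpha\mapsto\overline\alpha$ is injective on $\Hom^t(R,F(\gamma\Delta^{2A}))$.
\end{lemma}

\begin{proof}
For each $i$, the central braid $\Delta^2$ is the product of $\sigma_i^2$ and a positive braid. So $\Delta^{2p}$ has a positive word beginning with $\sigma_i^{2p}$ and one ending with $\sigma_i^{2p}$. By \eqref{eq-shift}, if $B$ is a nontrivial Bott--Samelson bimodule, then
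\begin{equation}\label{eq-conn}
BF(\Delta^{2p})\text{ and }F(\Delta^{2p})B\text{ are equivalent to complexes in degrees}\geq2p.
\end{equation}

Suppose that $\overline\alpha=0$. Then $\alpha$ factors through some $I\in\mathcal I$, and $\alpha\otimes\psi_{\Delta^{2p}}$ factors through $IF(\Delta^{2p})$. By \eqref{eq-conn}, $\Hom^t(R,IF(\Delta^{2p}))=0$ for large $p$. Hence $\alpha\otimes\psi_{\Delta^{2p}}=0$ for large $p$.

The cone of $\psi_{\Delta^2}$ is equivalent to a complex of nontrivial Bott--Samelson bimodules in degrees $\geq1$. By \eqref{eq-conn} again, the cone of
\[
\id\otimes\psi_{\Delta^2}\colon F(\gamma\Delta^{2q})\to F(\gamma\Delta^{2q+2})
\]
receives no nonzero morphism from $R$ in degrees $\leq2q$. So this map is injective on $\Hom^t(R,-)$ whenever $t<2q$. Applying this for $q=A,A+1,\dots$ gives $\alpha=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-upper}}

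Write $c=\phi_n(N)$ and $\gamma=\sigma_1\cdots\sigma_{n-1}\Delta^{2A}$. A morphism $\alpha\colon R\to M$ determines a class $\alpha(1)\in\cH_N(M)$, namely the image of $1\in H_N(R)$.

\medskip\noindent
\emph{Step 1. A relation in the top degree of the full twist.} We have
\[
\Delta^2=\prod_{j=1}^{n-1}\sigma_j\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_j .
\]
This word is obtained from the empty word by inserting $\ell$ squares $\sigma_i^2$, one after another. Inserting the corresponding morphisms $v_i$ gives
\[
\chi\in\Hom^{2\ell}(R,F(\Delta^2)).
\]
By Lemma \ref{lem-equal}, $\overline\chi$ is a nonzero scalar multiple of $\overline v_1^{\,\ell}$.

The minimal complex of $F(\Delta)$ lies in degrees $0\leq t\leq\ell$, and its term in degree $\ell$ is a shift of $B_{w_0}$ \cite[Section 6]{EW}. So $F(\Delta^2)$ is equivalent to a complex in degrees $\leq2\ell$ whose top term $B_{w_0}B_{w_0}$ is a sum of shifts of $B_{w_0}$. The part of $\cH_N(\Delta^2)$ in degree $2\ell$ is therefore a submodule of a sum of copies of $H_N(B_{w_0})$. By \eqref{eq-kill},
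\begin{equation}\label{eq-chi}
h_c\cdot\chi(1)=0.
\end{equation}

\medskip\noindent
\emph{Step 2. Moving the relation to the first two strands.} Consider two elements of $\Hom^{2\ell}(R,F(\sigma_1^{2\ell}\gamma))$. The first is $\alpha_1$, obtained from $\chi\circ h_c$ by using $\chi$ on the last full twist and $\psi$ on the rest of the word. The second is
\[
\alpha_2=(v_1^{\otimes\ell}\otimes\psi_\gamma)\circ x_1^c .
\]
By Lemma \ref{lem-equal}, $h_c=\binom{n+c-1}{c}x_1^c$ in $\operatorname{End}_\cQ(R)$. Hence $\overline\alpha_1=\lambda\overline\alpha_2$ for some scalar $\lambda\neq0$. Since $2\ell<2A$, Lemma \ref{lem-inj} gives $\alpha_1=\lambda\alpha_2$. Now $\alpha_1(1)=0$ by \eqref{eq-chi}, so the class
\[
g=x_1^c\,\psi_\gamma(1)\in\cH_N(\gamma)
\]
is killed by $v_1^{\otimes\ell}\otimes\id$. Note that $\epsilon(g)=r^c$.

\medskip\noindent
\emph{Step 3. Lifting across the negative twists.} Let $\rho\colon F(\sigma_1^{-2k})\to R$ be the projection to the identity term. It is a chain map, and it gives an exact triangle
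\[
F(\sigma_1^{-2k}\gamma)\xrightarrow{\rho\otimes\id}F(\gamma)\longrightarrow L .
\]
Here $L$ is a shift of $(\ker\rho)F(\gamma)$, so its terms are sums of Bott--Samelson bimodules beginning with $B_1$.

Let $o\in\cH_N(L)$ be the image of $g$. By Step 2 and naturality, $v_1^{\otimes\ell}\otimes\id_L$ kills $o$. By Lemma \ref{lem-v}, this morphism is an isomorphism, so $o=0$. Therefore $g$ lifts to a class $f\in\cH_N(\sigma_1^{-2k}\gamma)$. Since $\rho\otimes\id$ is the identity on the identity term, $\epsilon(f)=\epsilon(g)=r^c$. \qed

\section{A model calculation on a quadric}\label{sec-model}

We now prove a lower bound that holds for every braid of negative exponent sum. It improves the slice-Bennequin inequality $c_N\geq0$.

\begin{proposition}\label{prop-lower}
Let $\beta$ be an $n$-strand braid with $e(\beta)<0$ whose closure is a knot. Then $c_N(\beta)\geq\phi_n(N)$.
\end{proposition}

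The model calculation is the following statement, in which $N$ does not appear. We regard $\C$ as the $R$-module on which every $x_i$ acts by zero.

\begin{lemma}\label{lem-quadric}
Let $\beta$ be a word with $e(\beta)<0$, and let $M=F(\beta)\otimes_R\C$. Every chain map $g\colon\C\to M$ of left $R$-modules, of homological degree $0$, has zero component in the identity term.
\end{lemma}

\begin{proof}
Let $p_2=x_1^2+\dots+x_n^2$ and $Q=R/(p_2)$. Since $p_2$ is symmetric, $M$ is a complex of $Q$-modules. We work in the derived category $D(Q)$.

The map $m$ is surjective and $\zeta$ is injective. The kernel of $m$ and the cokernel of $\zeta$ are both isomorphic to $R$ with one action twisted by a transposition. All these bimodules are free as right modules. So the homology of $M$ is a single copy of $\C$, in degree $t=e(\beta)$. Thus $g$ defines an element of $\operatorname{Ext}_Q^{e(\beta)}(\C,\C)=0$.

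Let $\beta_+$ be the word obtained by deleting the negative letters of $\beta$, and put $M_+=F(\beta_+)\otimes_R\C$. The projections $F(\sigma_i^{-1})\to R$ give a chain map $M\to M_+$. Its composite with $g$ is $\lambda\psi$, where $\psi\colon\C\to M_+$ is the inclusion of the identity term and $\lambda$ is the component of $g$ in question. Therefore $\lambda\psi=0$ in $D(Q)$, and it remains to show that $\psi\neq0$ there.

The cone of $\psi$ is $M_+/\C$. Its terms are sums of modules of the form
\[
B_i\otimes_RM'=Q\otimes_{R^i/(p_2)}M',
\]
where $M'$ is a finite-dimensional $Q$-module. The ring $R^i$ is freely generated by $x_i+x_{i+1}$, $p_2$, and the $x_j$ with $j\neq i,i+1$. So $R^i/(p_2)$ is a polynomial ring, and $Q$ is free over it. It follows that $B_i\otimes_RM'$ has finite projective dimension over $Q$, and the cone of $\psi$ is a perfect complex.

If $\psi$ were zero, a shift of $\C$ would be a summand of this cone, and $\C$ would have finite projective dimension over $Q$. This is impossible, because the quadric is singular at the origin.
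\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lower}]
We may assume $N\geq n$. Put $c=N-n+1$ and $\Lambda=\C[r]/(r^c)$. For a Bott--Samelson bimodule $B$, let $\overline B$ be the $\Lambda$-module obtained from $B[b]$ by setting $x_i'=r$, $b=r^N$ and $r^c=0$. Put $z_i=x_i-r$.

Bott--Samelson bimodules and the maps $m$ and $\zeta$ are invariant under simultaneous translation of all variables. Hence
\[
\overline B\cong(B\otimes_R\C)\otimes\Lambda,
\]
compatibly with the differential of $F(\beta)$, and $z_i$ acts as $x_i$ does on $B\otimes_R\C$. Symmetric polynomials of positive degree kill $B\otimes_R\C$. Since $x_i$ is a root of $\prod_j(T-x_j)$, we get $z_i^n=0$ on $\overline B$.

On $\overline B$ we have
\[
\pi_i=\sum_{j=1}^N\frac1{j+1}\binom Nj\,r^{N-j}z_i^j .
\]
The terms with $j\geq n$ vanish because $z_i^n=0$. The terms with $j<n$ vanish because $N-j\geq c$. So $\pi_i=0$, and the differential \eqref{eq-koszul} reduces to $\sum_iz_i\theta_i$. Taking the component of exterior degree zero therefore gives a well-defined map
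\[
H_N(B)\longrightarrow\Hom_R(\C,B\otimes_R\C)\otimes\Lambda ,
\]
which commutes with the differential of $F(\beta)$. For $B=R$ it is $\epsilon$ modulo $r^c$.

A cycle $f$ in $H_N(F(\beta))$ of homological degree $0$ is thus sent to $\sum_{j<c}g_jr^j$, where each $g_j$ is a chain map $\C\to F(\beta)\otimes_R\C$. The component of $g_j$ in the identity term is the coefficient of $r^j$ in $\epsilon(f)$. These components vanish by Lemma \ref{lem-quadric}, so $r^c$ divides $\epsilon(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-twisted}]
We have $e(\beta_{n,A,k})=2A\ell+n-1-2k<0$. Propositions \ref{prop-upper} and \ref{prop-lower} give $c_N=\phi_n(N)$, and Lemma \ref{lem-c} gives the formula.
\end{proof}

\section{Behavior for large $N$}\label{sec-large}

Lewark \cite{Lew} showed that HOMFLYPT homology constrains the $s_N$. The following argument is in the same spirit.

\begin{proposition}\label{prop-large}
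For every knot $K$, the sequence $(s_N(K))_{N\geq2}$ is eventually arithmetic.
\end{proposition}

\begin{proof}
Write $K=\widehat\beta$. We construct a finite model for $\cH_N(\beta)$ that depends polynomially on $N$.

\medskip\noindent
\emph{Step 1. Eliminating $b$.} Put $\eta_i=\theta_i-\theta_n$ for $i<n$, and use $\eta_1,\dots,\eta_{n-1},\theta_n$ as exterior generators. Since $\sum_i(x_i-x_i')=0$, the generator $\theta_n$ enters the differential \eqref{eq-koszul} only through $\pi_n\partial_{\theta_n}$. Moreover $\pi_n+b$ does not involve $b$. So we may cancel $\theta_n$ against $b$, and $H_N(B)$ is the homology of $B\otimes\bigwedge[\eta_1,\dots,\eta_{n-1}]$ under the sum of
\[
d_+=\sum_{i<n}(x_i-x_i')\,\eta_i\qquad\text{and}\qquad d_-=\sum_{i<n}(\pi_i-\pi_n)\,\partial_{\eta_i}.
\]

Put $r=x_n'$ and translate all other variables by $r$. The $d_+$-homology becomes $\overline H(B)\otimes\C[r]$, where $\overline H(B)$ is the reduced HOMFLYPT homology of the resolution. On it,
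\begin{equation}\label{eq-binom}
d_-=\sum_{j\geq1}\binom Nj\,r^{N-j}\,\delta_j .
\end{equation}
Here $\delta_j$ is the operator $d_-$ for the potential $x^{j+1}/(j+1)$, acting on $\overline H(B)$. It is independent of $N$, lowers the exterior degree by one, and raises the polynomial degree by $2j$.

The homology of $\delta_N$ on $\overline H(B)$ is concentrated in exterior degree zero \cite[Section 5]{Ras15}. By the graded Nakayama lemma, the same is true of \eqref{eq-binom}. So $(\overline H(B)\otimes\C[r],d_-)$ is a resolution of $H_N(B)$. Consequently $\cH_N(\beta)$ is the homology of
\begin{equation}\label{eq-total}
\overline H(F(\beta))\otimes\C[r]
\end{equation}
under the sum of $d_-$ and the Rouquier differential, with the usual sign. We now give each $\eta_i$ degree $2N$, so that the total differential preserves the internal degree.

\medskip\noindent
\emph{Step 2. A finite model.} The homology of $\overline H(F(\beta))$ under the Rouquier differential is the reduced HOMFLYPT homology of $K$, which is finite-dimensional \cite{Ras15}. Choose a homogeneous basis $y_1,\dots,y_p$ of it and a homogeneous contraction of $\overline H(F(\beta))$ onto it. Neither choice depends on $N$.

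Since $d_-$ lowers the exterior degree, the homological perturbation lemma applies. It replaces \eqref{eq-total} by a free $\C[r]$-complex on $y_1,\dots,y_p$. The polynomial degrees of the $y_i$ are bounded, so only finitely many $\delta_j$ contribute to its differential. By \eqref{eq-binom}, the matrix of this differential at $r=1$ has entries that are polynomials in $N$. The internal degree of each $y_i$ is an affine function of $N$.

\medskip\noindent
\emph{Step 3. Reading off $c_N$.} On $\cH_N(\beta)$ we have $b=r^N$. So, by the proof of Lemma \ref{lem-c}, $2c_N(\beta)$ is the least degree of a class not killed by any power of $r$. Equivalently, it is the least $d$ for which the $y_i$ of degree at most $d$ span a cycle that is not a boundary at $r=1$.

For large $N$, the ordering of the $y_i$ by degree is constant, and so is the rank of every submatrix of the differential. Hence there is one index $i$ such that $2c_N(\beta)=\deg y_i$ for all large $N$. Lemma \ref{lem-c} completes the proof.
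\end{proof}

\section{Realization by topologically slice knots}\label{sec-real}

We first compute $\tau$ for our examples.

\begin{lemma}\label{lem-tau}
If $n\geq3$ and $A,k\geq1$, then $\tau(\widehat\beta_{n,A,k})=A\ell-k$.
\end{lemma}

\begin{proof}
The inequality $2\tau(\widehat\beta)\geq e(\beta)-n+1$ \cite{Pla} gives $\tau\geq A\ell-k$.

For the reverse inequality, delete positive letters of $\beta_{n,A,k}$ so that $\Delta^{2A}$ is replaced by a single full twist on the first three strands. This removes $2A\ell-6$ crossings. After destabilization and conjugation, we obtain the closure $K'$ of the $3$-braid $(\sigma_1\sigma_2)^3\sigma_1\sigma_2^{1-2k}$. This knot is quasi-alternating \cite{Bal} and has signature $2k-6$ \cite{Erl}. So $\tau(K')=3-k$ by \cite{MO}. The deleted crossings give a cobordism of genus $A\ell-3$, and hence $\tau\leq(3-k)+(A\ell-3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
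The first statement is Proposition \ref{prop-large}. For the second, consider the homomorphism
\[
\Phi(K)=\bigl(\tau(K);\ (s_N(K)/2)_{N\geq2}\bigr).
\]
Let $G$ be the image under $\Phi$ of the subgroup of topologically slice knots.

\medskip\noindent
\emph{Step 1. The group $G$ is the whole image of $\Phi$.} Each of $\tau$ and $s_N/(2N-2)$ is a concordance homomorphism that is bounded by $g_4$ and equals $g_4$ on positive torus knots. Any such invariant equals the genus on strongly quasipositive knots \cite{Liv,Lew}. Since $\phi_2(N)=N-1$, a strongly quasipositive knot of genus $g$ has $\Phi=g\cdot(1;\phi_2)$.

The untwisted positive Whitehead double of the right-handed trefoil is strongly quasipositive of genus one \cite{Rud} and topologically slice \cite{Fre}. So $(1;\phi_2)\in G$.

By a theorem of Borodzik and Feller \cite{BF}, every knot $K$ is topologically concordant to a strongly quasipositive knot $K^+$. Then $\Phi(K)-\Phi(K^+)\in G$. As $\Phi(K^+)$ is a multiple of $(1;\phi_2)$, we get $\Phi(K)\in G$.

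\medskip\noindent
\emph{Step 2. Prescribing the $s_N$.} Let $n\geq3$ and choose $A,k$ as in Theorem \ref{thm-twisted}. Together with Lemma \ref{lem-tau}, that theorem gives
\[
\Phi(\widehat\beta_{n,A,k})=(A\ell-k)(1;\phi_2)+(0;\phi_n).
\]
Thus $(0;\phi_n)\in G$ for all $n\geq3$. If $(a_N)$ is eventually arithmetic and we put $a_0=a_1=0$, then
\[
a_N=\sum_{n\geq2}(a_n-2a_{n-1}+a_{n-2})\,\phi_n(N),
\]
and only finitely many coefficients are nonzero. The coefficient of $\phi_2$ is $a_2$. Therefore $(a_2;(a_N))\in G$.

\medskip\noindent
\emph{Step 3. Prescribing $\tau$.} Hedden and Ording \cite{HO} found a knot with $\tau=0$ and $s_2=2$. Its sequence $(a_N)=(s_N/2)$ is eventually arithmetic by Proposition \ref{prop-large}, and $a_2=1$. So $(0;(a_N))\in G$ by Step 1, and $(1;(a_N))\in G$ by Step 2. Hence $(1;0)\in G$. Together with Step 2, this proves the theorem.
\end{proof}

\section{Examples}\label{sec-ex}

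Let $K_n$ be the closure of $\beta_{n,A,k}$ with $A=\ell+1$ and $k=A\ell+\lceil n/2\rceil$. These are the smallest parameters allowed by Theorem \ref{thm-twisted}.

\subsection{Twisted torus knots}

Theorem \ref{thm-twisted} and Lemma \ref{lem-tau} give the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
knot & torus knot & $k$ & $\tau$ & $s_2$ & $s_3$ & $s_4$ & $s_N,\ N\geq5$\\
\hline
$K_3$ & $T(3,13)$ & $14$ & $-2$ & $-4$ & $-6$ & $-8$ & $-2N$\\
$K_4$ & $T(4,29)$ & $44$ & $-2$ & $-4$ & $-8$ & $-10$ & $-2N-2$\\
$K_5$ & $T(5,56)$ & $113$ & $-3$ & $-6$ & $-12$ & $-18$ & $-4N-2$\\
\hline
\end{tabular}
\end{center}
The first row has the same kind of dependence on $N$ as Lewark's pretzel knots \cite{Lew}.

\subsection{A knot detected in one rank only}

The sequence $\phi_M-2\phi_{M+1}+\phi_{M+2}$ equals $1$ at $N=M$ and vanishes for all other $N$. For $M=3$, the table shows that
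\[
K_3\ \#\ (-K_4)\ \#\ (-K_4)\ \#\ K_5\ \#\ T(2,3)
\]
has $s_3=2$, while $\tau=0$ and $s_N=0$ for every $N\neq3$.

\subsection{Transverse knots}

Wu \cite{Wu08} extended Plamenevskaya's transverse invariant to a class $\psi_N$ in $\slN$ homology for every $N$. Under the duality between a link and its mirror, $\psi_N$ corresponds to the functional induced by $\epsilon$ at $b=r=0$.

\begin{corollary}
Regard $K_n$ as the transverse knot given by the braid above. Over $\C$, its invariant $\psi_N$ is nonzero if and only if $N<n$.
\end{corollary}

\begin{proof}
For $N<n$, Proposition \ref{prop-upper} gives a class $f$ with $\epsilon(f)=1$, and we reduce it modulo $b$. For $N\geq n$, the proof of Proposition \ref{prop-lower} with $\Lambda=\C[r]/(r)$ applies to every cycle of the complex at $b=0$. It shows that the functional vanishes on homology.
\end{proof}

\end{document}
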